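# Shortest cycle covers can require arbitrarily many cycles and arbitrarily large depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1997 C.-Q. Zhang conjectured that every bridgeless graph has a shortest cycle cover with at most four cycles, and that every 3-edge-connected graph has a shortest cycle cover using each edge at most twice. We disprove both conjectures. Neither holds with any larger constant, even for cyclically 4-edge-connected cubic graphs of girth at least five. We also disprove a conjecture of Máčajová, Mazzuoccolo, Mkrtchyan and Zerafa on adding copies of a perfect matching to a cubic graph. The proofs extend the tetrahedral flows of Máčajová and Škoviera to simplices of arbitrary dimension and use no computer.

## 1. Introduction

A *circuit* is a connected 2-regular graph, and a *cycle* is a subgraph with all degrees even. A *cycle cover* of $G$ is a family of cycles covering all edges. The *depth* of an edge is the number of members containing it. The *length* of the cover is the sum of these depths, and its *edge-depth* is their maximum. We write $\operatorname{scc}(G)$ for the minimum length, and $m=|E(G)|$.

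Every bridgeless cubic graph has $\operatorname{scc}(G)\ge 4m/3$. A *snark* is a cyclically 4-edge-connected cubic graph of girth at least five that is not 3-edge-colourable.

The following are Conjectures 8.11.5 and 8.11.6 of Zhang's book [11]; see also [9, Section 3].

**Conjecture A.** Every bridgeless graph has a shortest cycle cover with at most four cycles.

**Conjecture B.** Every 3-edge-connected graph has a shortest cycle cover of edge-depth at most two.

For a perfect matching $M$ of a cubic graph $G$, let $G+tM$ be obtained by adding $t$ parallel copies of each edge of $M$. It is *Class I* if it is $(t+3)$-edge-colourable, and *Class II* otherwise. Máčajová, Mazzuoccolo, Mkrtchyan and Zerafa [5, Section 4] proposed the following.

**Conjecture C.** If $G+M$ is Class II, then $G+tM$ is Class II for every $t\ge1$.

### Previous results

Steffen [9] proved Conjectures A and B for cubic graphs that can be covered with four perfect matchings. These graphs have $\operatorname{scc}(G)=4m/3$, and they include all but two of the snarks on at most 36 vertices [3]. The Petersen graph shows that four cannot be replaced by three in Conjecture A.

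Conjecture C would imply that every cubic graph with $\operatorname{scc}(G)=4m/3$ can be covered with four perfect matchings. In agreement with this, $\operatorname{scc}(G)>4m/3$ was proved for the windmill family [4] and for treelike snarks [5].

If minimum length is not required, both the number of cycles and the edge-depth can be bounded. Every bridgeless graph has a cover with three cycles and length at most $5m/3$ [1, 2]. By OpenAI's 2026 proof of the cycle double cover conjecture, it also has a double cover with eight cycles (see [7]).

To my knowledge, Conjectures A, B and C were all open.

### New results

**Theorem 1.** For every $k\ge4$ there are infinitely many snarks $G$ such that:

1. $\operatorname{scc}(G)=4m/3$, and this length is attained with $k$ cycles;
2. every cover with fewer than $k$ cycles has length at least $\left(\frac43+\frac1{34\cdot4^{k-1}}\right)m$.

**Theorem 2.** For every $d\ge2$ there are constants $c,\varepsilon>0$ and infinitely many snarks $G$ such that:

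1. $\operatorname{scc}(G)\le 4m/3+c$;
2. every cover of edge-depth at most $d$ has length at least $(4/3+\varepsilon)m$.

Thus Conjectures A and B fail for every choice of constant. Imposing either bound can increase the minimum length by an amount linear in $m$.

**Corollary 3.** For every $t\ge1$ there is a snark $G$ with a perfect matching $M$ such that $G+tM$ is Class I, while $G+sM'$ is Class II for every perfect matching $M'$ and every $0\le s<t$. In particular, Conjecture C is false. For $t\ge2$, the graph $G$ has $\operatorname{scc}(G)=4m/3$ but cannot be covered with four perfect matchings.

**Corollary 4.** For every $k\ge4$ there is a snark in which some cycle double cover has a 2-factor as a member, but every such double cover has more than $k$ members.

Corollary 4 contrasts with Ulyanov's recent theorem [10] that a dominating circuit of a cubic graph is always a member of a double cover with at most five cycles.

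### Method

Máčajová and Škoviera [6] encode covers by four perfect matchings as flows whose values at each vertex form a line of a tetrahedron in $PG(3,2)$. They then study how such flows pass through dipoles.

We replace the tetrahedron by a simplex with any number of corners. One of their dipoles then still forces the total flow through it to have Hamming weight two (Section 3). The main new step is a recursion that turns a dipole forcing weight $h$ into one forcing weight $h+1$ (Section 4). A total flow of large weight needs many cycles. If it must cross a cut of the dipole chain with only two edges, it also needs large depth.

## 2. Covers as flows

A *multipole* is a cubic graph in which *dangling edges*, having only one end-vertex, are allowed. Two dangling edges can be *joined* to form an ordinary edge. A *dipole* is a multipole whose dangling edges are divided into two *connectors*, the *input* and the *output*.

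Identify the subsets of a finite colour set $I$ with the vectors of $\mathbb F_2^I$, so that $+$ denotes symmetric difference. A *cover* of a multipole assigns a nonempty subset of $I$ to each edge so that the three values at every vertex sum to zero. For a graph this is the same as a cycle cover, with one possibly empty cycle for each colour. Summing over the vertices of a dipole shows that its input and output have the same sum. We call this sum the *trace*.

The *load* of a vertex is the sum of the sizes of its three values. It is even, and hence at least four. The vertex is *tight* if its load is four. Equivalently, its values are
$$\{a\},\quad\{b\},\quad\{a,b\}\qquad(a\ne b).$$
A cover is *tight* if every vertex is tight. These triples are the lines joining the corners of a simplex. For $|I|=4$, tight covers are the tetrahedral flows of [6].

In a tight cover, an edge is *light* if it has one colour and *heavy* if it has two. Every vertex meets exactly one heavy edge. We call a connector light or heavy if all its edges are.

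The length of a cover of a cubic graph is half the sum of the loads. Therefore
$$\text{length}\ \ge\ \frac{4m}{3}+\#\{\text{non-tight vertices}\},\tag{1}$$
and the covers of length $4m/3$ are exactly the tight covers.

We need a form of the classical parity obstruction in the Petersen graph $P$ (compare Seymour [8]).

**Lemma 5.** Let $M$ be a perfect matching of $P$. Assign a finite set $\psi(e)$ to each edge so that, at every vertex, the set on the edge of $M$ is the disjoint union of the other two sets. Then $\sum_{e\in M}|\psi(e)|$ is divisible by four. In particular, $P$ has no tight cover.

*Proof.* The edges containing a given colour form disjoint $M$-alternating circuits. The graph $P-M$ consists of two 5-circuits, and each of the five edges of $M$ joins one to the other. An alternating circuit therefore has two or four edges in $M$. Two is impossible because $P$ has no 4-circuit. So each colour contributes a multiple of four.

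In a tight cover, the heavy edges would form such a matching with sum ten. ∎

**Definition.** An *$h$-gate* is a dipole with $h$ input edges and $h$ output edges satisfying the following conditions.

- **(G1)** In every tight cover, with any number of colours, each connector consists of light edges with $h$ distinct colours.
- **(G2)** There is a tight cover using at most $\max(h,4)$ colours.

In a tight cover of a gate, the set of colours on either connector is the trace.

## 3. A 2-gate

Let $D$ consist of the circuit $w_1w_2\dots w_8$ and the chords $w_1w_5$ and $w_3w_7$, with input edges at $w_2,w_6$ and output edges at $w_4,w_8$. Attaching the input to a new vertex $u$, attaching the output to a new vertex $v$, and adding $uv$ gives the Petersen graph.

**(D)** *In a tight cover of $D$, the trace does not have size one. If it has size two and one connector is light, then the other is heavy.*

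Indeed, suppose the trace has size one, or has size two with both connectors light. Assigning the trace to $uv$ then gives a tight cover of $P$, contrary to Lemma 5. A two-edge connector whose sum has size two is either light or heavy, so (D) follows.

Let $B$ be a path $pqr$ with one input edge and one output edge at each of $p$ and $r$, and a further *residual* dangling edge at $q$. Since every vertex meets exactly one heavy edge, we have:

**(B)** *In a tight cover of $B$, exactly one of the four connector edges is heavy if the residual edge is light. Exactly two are heavy if the residual edge is heavy.*

Form a chain of copies $D_1,B_1,D_2,B_2,D_3,B_3$, joining each output to the next input. Attach the three residual edges to one new vertex. This gives a dipole $Z$ with 34 vertices.

The tables below give a tight cover of $Z$ with four colours, where $12$ means $\{1,2\}$, and so on. They also specify the joins: we join connector edges having equal values.

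| | $w_1w_2,\ w_2w_3,\ \dots,\ w_8w_1$ | $w_1w_5,\ w_3w_7$ | input | output |
|---|---|---|---|---|
| $D_1$ | 3, 1, 14, 4, 3, 2, 24, 4 | 34, 4 | 13, 23 | 1, 2 |
| $D_2$ | 1, 2, 1, 3, 23, 2, 1, 12 | 2, 12 | 12, 3 | 13, 2 |
| $D_3$ | 2, 4, 2, 1, 14, 4, 2, 24 | 4, 24 | 24, 1 | 12, 4 |

| | input at $p,r$ | $pq,\ qr$ | output at $p,r$ | residual |
|---|---|---|---|---|
| $B_1$ | 1, 2 | 2, 23 | 12, 3 | 3 |
| $B_2$ | 13, 2 | 3, 4 | 1, 24 | 34 |
| $B_3$ | 12, 4 | 2, 24 | 1, 2 | 4 |

The dipole $Z$ is an extended Halin dipole in the sense of [6]. For four colours, the next lemma follows from [6, Theorem 8.8]. We need it for any number of colours.

**Lemma 6.** In every tight cover of $Z$, the output consists of two light edges with distinct colours.

*Proof.* Let $\sigma_j$ be the trace of $D_j$, with indices modulo three. The input of $B_j$ has sum $\sigma_j$, and its output has sum $\sigma_{j+1}$. For $j=3$ this holds because the input and output of $Z$ have equal sums.

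Suppose the residual edge of some $B_i$ is light. By (B), one connector contains exactly one heavy edge and the other connector is light. The sum on the first has size one or three. This sum is one of the $\sigma_j$, so (D) excludes size one. The sum on the light connector differs from it by a singleton. It is therefore nonzero, and so has size two.

Exactly one residual edge is heavy, say that of $B_j$. Applying the preceding paragraph to $B_{j+1}$ and $B_{j+2}$ leaves two cases.

*Case 1: $(|\sigma_j|,|\sigma_{j+1}|,|\sigma_{j+2}|)=(3,3,2)$.* The output of $B_{j+1}$ and the input of $B_{j+2}$ are light. Unless $j=2$, these are the two connectors of $D_{j+2}$, contrary to (D). So $j=2$, and the output of $B_3$ is light with sum of size two.

*Case 2: $(|\sigma_j|,|\sigma_{j+1}|,|\sigma_{j+2}|)=(2,2,3)$.* The input of $B_{j+1}$ and the output of $B_{j+2}$ are light.

- If $j=1$, the output of $B_3$ is light with sum of size two.
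- If $j=2$, the input of $D_2$ and the output of $D_3$ are light. By (D), both connectors of $B_2$ are heavy, contrary to (B).
- If $j=3$, the input of $D_3$ is light. By (D), the input of $B_3$ is heavy. By (B), the output of $B_3$ is light, and its sum $\sigma_1$ has size two. ∎

Take two copies of $Z$ and join their inputs, matching equal values in the displayed cover. Regard the two outputs as the connectors of a new dipole $X_2$. By Lemma 6 and the tables, $X_2$ is a 2-gate. It has 68 vertices.

## 4. Gates of every size

**Proposition 7.** For every $h\ge2$ there is an $h$-gate $X_h$ with $n_h=\frac{68}{3}(4^{h-1}-1)$ vertices.

*Proof.* Suppose $X_h$ has been constructed. Let $Y_0$ be a copy of $X_2$, and let $Y_1,\dots,Y_4$ be copies of $X_h$. These five gates will play the roles of the spokes of the Petersen graph. Call the two connectors of each gate *outer* and *inner*.

**Construction.** Put $R=\{4,\dots,h+1\}$, which is empty if $h=2$. By (G2), after renaming colours, the five gates have tight covers with colours in $\{1,\dots,\max(h+1,4)\}$ and the following traces.

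| $Y_0$ | $Y_1$ | $Y_2$ | $Y_3$ | $Y_4$ |
|---|---|---|---|---|
| $\{2,3\}$ | $\{1,3\}\cup R$ | $\{2,3\}\cup R$ | $\{1,2\}\cup R$ | $\{2,3\}\cup R$ |

Label each connector edge by its colour in these covers. Join edges with equal labels to form the following seven bundles.

| connectors | gates | labels joined |
|---|---|---|
| outer | $Y_3,Y_4$ | $\{2\}\cup R$ |
| outer | $Y_4,Y_0$ | $\{3\}$ |
| inner | $Y_0,Y_2$ | $\{3\}$ |
| inner | $Y_2,Y_4$ | $\{2\}\cup R$ |
| inner | $Y_4,Y_1$ | $\{3\}$ |
| inner | $Y_1,Y_3$ | $\{1\}\cup R$ |
| inner | $Y_3,Y_0$ | $\{2\}$ |

The edges still dangling are the outer connectors of $Y_1$ and $Y_2$, the outer edge $e$ of $Y_0$ labelled 2, and the outer edge $f$ of $Y_3$ labelled 1. The input of $X_{h+1}$ is the outer connector of $Y_1$ together with $e$. Its output is the outer connector of $Y_2$ together with $f$.

The five chosen covers agree on all joins, which proves (G2). The vertex count follows from $n_{h+1}=4n_h+68$.

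**Proof of (G1).** Consider an arbitrary tight cover of $X_{h+1}$. Its colours need not agree with the labels. Let $T_j$ be the trace of $Y_j$. By (G1) for the five gates, both connectors of $Y_j$ are light and carry each colour of $T_j$ exactly once. In particular,
$$|T_0|=2,\qquad |T_1|=|T_2|=|T_3|=|T_4|=h.$$

Let $a$ and $b$ be the colours of $e$ and $f$. Equality of the input and output sums gives
$$T_1+\{a\}=T_2+\{b\}.$$
If $a\notin T_1$, both sides have size $h+1$, and (G1) holds.

Suppose instead that $a\in T_1$. Both sides then have size $h-1$, so $b\in T_2$ and $T_1\setminus\{a\}=T_2\setminus\{b\}$.

Write $P$ with outer circuit $u_0u_1u_2u_3u_4$, inner circuit $v_0v_2v_4v_1v_3$, and spokes $u_jv_j$. Define
$$\psi(u_jv_j)=T_j,\quad \psi(u_0u_1)=\{a\},\quad \psi(u_1u_2)=T_1\setminus\{a\},\quad \psi(u_2u_3)=\{b\}.$$
The other seven edges of $P$ correspond to the seven bundles. Assign to each the set of colours on its bundle.

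At every vertex of $P$, the set on the spoke is the disjoint union of the other two sets. At $u_1$ and $u_2$ this follows from our supposition. At each other vertex, the two sets come from a partition of a connector whose edges have distinct colours.

Lemma 5 now says that $\sum_j|T_j|=4h+2$ is divisible by four, a contradiction. ∎

## 5. Connectivity and girth

For a vertex set $S$, let $\partial S$ be the set of edges, including dangling edges, with exactly one end-vertex in $S$. A connected cubic graph is cyclically 4-edge-connected exactly when $|\partial S|\ge4$ whenever both $S$ and its complement have at least two vertices.

Write $X^\circ$ for the multipole $X$ with its dangling edges deleted. Call a multipole with at least two vertices *sturdy* if it satisfies the following conditions.

- **(S1)** $X^\circ$ is 2-edge-connected and has girth at least five, and no two vertices carrying dangling edges are adjacent.
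- **(S2)** $|\partial S|\ge4$ for every vertex set $S$ with $|S|\ge2$.

By (S1), each vertex carries at most one dangling edge.

Suppose $X$ is formed from disjoint multipoles, called *pieces*, by joining dangling edges of different pieces. Its *frame* is the multigraph obtained by contracting every piece to a vertex. If dangling edges remain, they are all attached to one additional vertex $\infty$.

**Lemma 8.** Suppose all pieces are sturdy. Suppose the frame $F$ has at least three vertices, is 4-edge-connected, and remains 2-edge-connected after deleting any vertex. If $X$ has dangling edges, then it is sturdy. Otherwise it is cyclically 4-edge-connected and has girth at least five.

*Proof.* Contracting the 2-edge-connected pieces of $X^\circ$ gives $F$ or $F-\infty$, so $X^\circ$ is 2-edge-connected. A circuit not contained in a piece visits at least two pieces and uses at least three vertices on each visit. Hence the girth is at least five. A vertex still carrying a dangling edge is not incident with any join, so such vertices remain pairwise nonadjacent.

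Let $|S|\ge2$. If $X$ has no dangling edges, assume also that the complement of $S$ has at least two vertices. Regard $\infty$, if present, as lying outside $S$. Call a piece *split* if it has vertices both in and outside $S$. Every split piece contributes at least two internal edges to $\partial S$, so we may assume that at most one piece is split.

If no piece is split, then $\partial S$ is an edge-cut of $F$ and has at least four edges.

Suppose exactly one piece $x$ is split. If $F-x$ has vertices on both sides, it contributes at least two further edges. Otherwise, either $S$ lies in $x$, or there are no dangling edges and the complement of $S$ lies in $x$. In both cases (S2) for $x$ gives $|\partial S|\ge4$. ∎

**Lemma 9.** Every $X_h$ is sturdy.

*Proof.* Joining the output of $Z$ to its input gives the 34-vertex windmill graph $W$ built from three Petersen graphs. It is cyclically 4-edge-connected and has girth at least five [4, Lemma 3].

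The graph $Z^\circ$ is $W$ with two independent edges deleted. A cut of size at most one in $Z^\circ$ would give a cut of size at most three in $W$. That cut would consist of the three edges at one vertex and contain both deleted edges, which is impossible. The four vertices carrying dangling edges are pairwise nonadjacent by construction. So $Z$ satisfies (S1).

If $S$ omits at least two vertices, (S2) follows from the connectivity of $W$. If it omits exactly one, then $\partial S$ contains at least three dangling edges and two internal edges. If it omits none, then $|\partial S|=4$. Thus $Z$ is sturdy.

The frame of $X_2$ is a triangle with every edge doubled, so Lemma 8 applies.

Now consider the frame of $X_{h+1}$. Its underlying simple graph consists of the path $Y_2Y_0Y_3Y_1$ and two vertices $Y_4,\infty$, each adjacent to all four vertices of the path. This graph is 3-connected. All degrees in the frame are even, so all its cuts are even, and it is therefore 4-edge-connected. Deleting a vertex leaves it 2-edge-connected. Lemma 8 completes the induction. ∎

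Lemma 8 also applies to any *ring* of at least three sturdy pieces, meaning that the frame is a circuit in which every edge has multiplicity at least two.

## 6. Proofs of the main results

A 3-edge-colourable cubic graph with colour classes $M_1,M_2,M_3$ has the tight cover $\{M_1\cup M_2,\ M_1\cup M_3\}$. So in both theorems, statement 2 implies that $G$ is not 3-edge-colourable.

### Proof of Theorem 1

Take $N\ge3$ copies of $X_k$, each with a tight cover using the colours $1,\dots,k$. Arrange them in a ring, joining each output to the next input by matching equal colours. By Lemmas 8 and 9, the resulting graph $G$ is cyclically 4-edge-connected and has girth at least five. It has
$$m=\tfrac32Nn_k=34(4^{k-1}-1)N$$
edges and a tight cover with $k$ colours. This proves statement 1.

In a cover with fewer than $k$ colours, every copy of $X_k$ contains a non-tight vertex, by (G1). By (1), the length is at least $4m/3+N$. This proves statement 2. ∎

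### Proof of Theorem 2

Put $h=2d+2$. Form a chain of $N\ge1$ copies of $X_h$, joined as above, so that it has a tight cover with $h$ colours.

Take two copies $U,U'$ of $X_{d+2}$. We use them only as sturdy multipoles with $h+2$ dangling edges each. Join two dangling edges of $U$ to two of $U'$, forming edges $g_1,g_2$. Join the other $h$ dangling edges of $U$ to the output of the chain, and the other $h$ dangling edges of $U'$ to its input. The resulting graph $G$ is a ring of sturdy pieces. It is therefore cyclically 4-edge-connected and has girth at least five.

*Upper bound.* Let $H$ be the subgraph induced by the vertices of $U$ and $U'$. It is 2-edge-connected and does not depend on $N$.

Start with the tight cover of the chain. Each of its $h$ colours appears on exactly two edges entering $H$. Extend that colour along a path in $H$ between their ends. Then, for each edge of $H$, choose a circuit of $H$ containing it and give that circuit a new colour.

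This is a cover of $G$ in which every vertex outside $H$ is tight and every edge has depth at most $h+|E(H)|$. Its length is at most $4m/3+c$, where
$$c=\tfrac32|V(H)|\,\bigl(h+|E(H)|\bigr)$$
depends only on $d$.

*Lower bound.* In any cover of $G$, all $N$ gates in the chain have the same trace. Summing over the vertices of $U$ shows that this trace is the sum of the values on $g_1$ and $g_2$.

If the edge-depth is at most $d$, the trace has size at most $2d<h$. By (G1), each of the $N$ gates then contains a non-tight vertex. By (1), the length is at least $4m/3+N$. Finally,
$$m=\tfrac32(Nn_h+2n_{d+2})\le\tfrac92Nn_h,$$
so statement 2 holds with $\varepsilon=2/(9n_h)$. ∎

### Proof of Corollary 3

We use the following correspondence (compare [5, 9]): $G+sM$ is Class I if and only if $G$ has a tight cover with at most $s+3$ colours whose set of heavy edges is $M$.

Given such a cover $C_1,\dots,C_{s+3}$, with empty cycles allowed, each symmetric difference $M\triangle C_i$ is a perfect matching. These matchings cover each edge of $M$ exactly $s+1$ times and every other edge once. They therefore give an $(s+3)$-edge-colouring of $G+sM$.

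Conversely, such an edge-colouring gives perfect matchings $M_1,\dots,M_{s+3}$ of $G$ with these multiplicities. The cycles $M\triangle M_i$ cover each edge of $M$ twice and every other edge once.

Now take $G$ from Theorem 1 with $k=t+3$, and let $M$ be the set of heavy edges of its tight cover with $k$ colours. The correspondence gives the first assertion.

If four perfect matchings covered $G$, the doubly covered edges would form a perfect matching $M'$ with $G+M'$ Class I. This is impossible when $t\ge2$. ∎

### Proof of Corollary 4

Take $G$ from Theorem 1. The light edges of a tight cover form a 2-factor, and adding this 2-factor gives a double cover.

Conversely, removing a 2-factor member from any double cover leaves a cover of length $2m-2m/3=4m/3$. By Theorem 1, at least $k$ members remain. ∎

## 7. Remaining questions

With $N=3$, Theorem 1 gives snarks of order $n$ whose shortest covers need $\frac12\log_2n-O(1)$ cycles. I do not know whether $O(\log n)$ cycles always suffice for a shortest cover of a cubic graph. All the graphs constructed here have cycle-separating 4-edge-cuts, so the results do not settle the restrictions of Conjectures A–C to cyclically 5-edge-connected graphs.
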